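# Finite-memory stochastic parity games with partial observation on both sides

Claude

*Autonomous unpublished manuscript*

## Abstract

Chatterjee, Doyen, Nain and Vardi (2014) left open whether almost-sure and positive winning are decidable in stochastic parity games when both players have partial observation and finite memory. We show that both problems are undecidable, for pure as well as for randomized strategies. For pure strategies this holds already for reachability.

We also prove a general positive result. If a randomizing player observes the colours that are bad for her, then either she wins almost surely or her opponent wins with positive probability, and deciding which is TOWER-complete. No relation between the two players' observations is assumed. The algorithm extends the finite-memory recursion that Abdulla, Clemente, Mayr and Sandberg used for lossy channel games.

## 1. Introduction

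Eve and Adam play a finite stochastic game in which each sees only part of the state. States carry colours, and Eve wins if the largest colour seen infinitely often is even. With unrestricted strategies, almost-sure and positive winning are undecidable even for one player [2]. The standard response is to restrict to finite-memory strategies.

### Best previous results

| Setting | Result |
|---|---|
| One player, parity, finite memory | EXPTIME-complete [6] |
| Adam perfectly informed, parity, finite memory | Decidable [11], EXPTIME-complete [9] |
| Adam knows everything Eve knows, parity, finite memory | In 2EXPTIME [8] |
| Arbitrary observations, almost-sure Büchi, randomized strategies | Qualitatively determined, 2EXPTIME-complete [4] |
| Arbitrary observations, reachability, pure strategies | Finite memory suffices, non-elementary memory can be necessary [7] |

The general case, with both players partially informed and both restricted to finite memory, is listed as open in [9, Table 1]. Even for reachability with pure strategies, the algorithms of [5, 7, 8] require one player to be better informed than the other.

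### New results

Finite-memory strategies may randomize both their actions and their memory updates, unless they are called *pure*. Colours are positive integers. A game is *odd-visible* if, for every odd $k\ge3$, Eve's observation tells her whether the current colour is $k$. This includes all games in which Eve sees the colours. It also includes all Büchi games, which have colours $\{1,2\}$.

Consider two statements about a game and its initial state.

- **(E)** Eve has a finite-memory strategy that wins with probability 1 against every finite-memory strategy of Adam.
- **(A)** Adam has a finite-memory strategy that wins with positive probability against every finite-memory strategy of Eve.

They cannot both hold. Deciding (E) is the almost-sure problem. Deciding (A) is the positive problem, with the players' names exchanged.

**Theorem 1.** In every odd-visible game, either (E) or (A) holds. One can decide which, and compute a witnessing strategy. The decision problem is elementary for each fixed number of colours and TOWER-complete in general. Hardness holds even if both players see all colours.

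In particular, when colours are public, both winning modes are decidable for both players. To exchange the players, add 1 to every colour.

**Theorem 2.** Without odd-visibility, (E) and (A) are both undecidable. This holds already for colours $\{2,3\}$ and players with identical observations of the state.

**Theorem 3.** From a Turing machine $\mathcal M$ one can compute a reachability game with the following properties.

1. If $\mathcal M$ halts on the empty input, Eve has a pure finite-memory strategy that reaches the target almost surely against every strategy of Adam.
2. Otherwise, for every pure strategy $\sigma$ of Eve, Adam has a pure strategy under which the target is never reached. It has finite memory if $\sigma$ does.

Hence almost-sure and positive reachability with pure strategies are undecidable, whether both players have finite memory or both have unrestricted memory.

Theorem 3 answers the question of [9] for the pure strategies used there, and Theorem 2 answers it for randomized strategies. By the equivalence proved in [7], Theorem 3 also makes almost-sure reachability undecidable for randomized strategies whose sampled actions are invisible to the player.

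None of the hypotheses of Theorem 1 can be dropped. Theorems 2 and 3 show this for visibility and for randomization. If Adam may use infinite memory, then [2] gives undecidability even when Eve has a single action and sees everything.

### Method

Abdulla, Clemente, Mayr and Sandberg [1] met a similar obstacle in perfect-information games on lossy channels, where parity is undecidable for unrestricted strategies. They restrict *both* players to finite memory. Given a finite attractor, the play then settles in a bottom strongly connected component, where everything that is possible happens infinitely often. This justifies a version of Zielonka's recursion [13]: find where the opponent can avoid the top colour, solve that part with fewer colours, delete what the opponent wins, and repeat.

We follow this plan under partial observation. The difficulty is that Eve cannot tell whether Adam is avoiding the top colour, or what he knows. We let her guess what he knows and *commit* to the guess until she sees the second-highest colour. Keeping a commitment is itself a partial-observation game with two fewer colours. From [4] we take the use of beliefs about beliefs, and the device of playing randomly before switching to a guessed strategy.

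The same bottom-component principle yields Theorem 2 and the TOWER lower bound. Theorem 3 uses a separate tiling argument, related to the one for decentralized control in [3].

## 2. Definitions

A *game* $G$ consists of:

- a finite state set $Q$, and finite nonempty action sets $A$ for Eve and $B$ for Adam;
- a transition function $\delta:Q\times A\times B\to\mathrm{Dist}(Q)$;
- observation maps $o_E$ and $o_A$ on $Q$;
- a colouring $c:Q\to\{1,\dots,d\}$, where $d$ is even and not every colour need occur.

In state $q$ the players simultaneously choose $a$ and $b$, and the next state $q'$ is drawn from $\delta(q,a,b)$. Eve receives $o_E(q')$ and Adam receives $o_A(q')$. Each player knows only their own actions and observations. Signals and visible actions can be modelled by storing them in the state. Reachability is the case where an absorbing target has colour 2 and all other states have colour 1.

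A *finite-memory strategy* is a tuple $\sigma=(M,\mu,\alpha,\upsilon)$ with $M$ finite. The initial memory is drawn from $\mu$. In memory $m$, the action $a$ is drawn from $\alpha(m)$. After observation $o$, the new memory is drawn from $\upsilon(m,a,o)$. The memory is private. The strategy is *pure* if all these distributions are point masses. We write $\sigma[m]$ for $\sigma$ started in memory $m$.

In Sections 3 and 4, "strategy" means finite-memory strategy. Eve's strategy *wins from* $S\subseteq Q$ if it wins with probability 1 from every $q\in S$ against every strategy of Adam.

Two strategies induce a finite Markov chain on *configurations*, each consisting of a state and the two memories. Almost surely the chain enters a bottom strongly connected component (BSCC) and visits all its configurations infinitely often. So **Eve wins almost surely if and only if the largest colour in every reachable BSCC is even.**

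## 3. Determinacy and the algorithm

### 3.1 Tests

Eve's *belief*, the set of states she considers possible, is updated by
$$\mathrm{post}_1(S,a,o)=\{q' : o_E(q')=o,\ \delta(q,a,b)(q')>0\text{ for some }q\in S,\ b\in B\}.$$

For a strategy $\sigma$ of Eve and a nonempty $S\subseteq Q$, let $R(\sigma,S)$ be the set of reachable memory–belief pairs. It is the least set such that:

- $(m,S)\in R(\sigma,S)$ for all $m\in\operatorname{supp}\mu$;
- if $(m,S')\in R(\sigma,S)$, $a\in\operatorname{supp}\alpha(m)$, $S''=\mathrm{post}_1(S',a,o)\ne\emptyset$ and $m'\in\operatorname{supp}\upsilon(m,a,o)$, then $(m',S'')\in R(\sigma,S)$.

Let $T$ be a finite set of strategies of Adam. We say that $\sigma$ *passes $T$ from $S$* if, for all $(m,S')\in R(\sigma,S)$, $q\in S'$ and $\tau\in T$, the strategy $\sigma[m]$ wins almost surely from $q$ against $\tau$. Passing is hereditary: in this case $\sigma[m]$ also passes $T$ from $S'$.

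**Proposition 4.** For every odd-visible game $G$ one can compute a family $\mathcal W(G)$ of nonempty subsets of $Q$, and a finite set $T(G)$ of strategies of Adam, such that:

- **(W1)** for each $S\in\mathcal W(G)$ one can compute a strategy that wins from $S$;
- **(W2)** if some strategy passes $T(G)$ from $S$, then $S\in\mathcal W(G)$.

This gives the determinacy and decidability claims of Theorem 1. Let $q_0$ be the initial state. If $\{q_0\}\in\mathcal W(G)$, then (E) holds by (W1).

Otherwise, let Adam begin by playing uniformly random actions. Before each round, including the first, he chooses uniformly between continuing in this way and switching permanently to one of the strategies in $T(G)$. By (W2), any strategy $\sigma$ of Eve fails the test at some $(m,S')\in R(\sigma,\{q_0\})$, $q\in S'$ and $\tau\in T(G)$. By induction on the definition of $R$, random play reaches state $q$ with Eve's memory $m$ with positive probability. With positive probability Adam switches to $\tau$ at that moment. Hence (A) holds.

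We prove Proposition 4 by induction on $d$. The case $d=2$ is included below and makes no recursive call.

### 3.2 Three levels of belief

Each tuple defined below contains a state $q$ and inherits its observations. Elements of $X$ and $Z$ also inherit its colour.

**Eve's beliefs.** Let $\mathcal B$ be a family of nonempty subsets of $Q$. An action $a$ is *safe at* $S\in\mathcal B$ if every nonempty $\mathrm{post}_1(S,a,o)$ lies in $\mathcal B$. Put
$$X=\{(q,S):q\in S\in\mathcal B\}.$$
Write $(q,S)\xrightarrow{a,b}(q',S')$ if $a$ is safe at $S$, $\delta(q,a,b)(q')>0$, and $S'=\mathrm{post}_1(S,a,o_E(q'))$.

**Adam's beliefs, assuming Eve plays safely.** For $C\subseteq X$ put
$$\mathrm{post}_2(C,b,o)=\{x' : o_A(x')=o,\ x\xrightarrow{a,b}x'\text{ for some }x\in C,\ a\in A\}.$$
Let $\mathcal C$ be a family of nonempty subsets of $X$. An action $b$ is *safe at* $C\in\mathcal C$ if every nonempty $\mathrm{post}_2(C,b,o)$ lies in $\mathcal C$. Put
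$$Z=\{(x,C):x\in C\in\mathcal C\}.$$
Write $(x,C)\xrightarrow{a}(x',C')$ if, for some $b$ safe at $C$, we have $x\xrightarrow{a,b}x'$ and $C'=\mathrm{post}_2(C,b,o_A(x'))$.

Suppose every member of $\mathcal C$ has a safe action. Then $\tau_C$ denotes Adam's strategy with memory set $\mathcal C$ that starts in $C$, plays a uniformly random safe action, and updates by $\mathrm{post}_2$. If that set is empty, the update is arbitrary.

**Eve's commitments.** For $K\subseteq Z$, possibly empty, put
$$\mathrm{post}_3(K,a,o)=\{z' : o_E(z')=o,\ z\xrightarrow{a}z'\text{ for some }z\in K\}.$$
An action $a$ *respects* $K$ if there is no edge $z\xrightarrow{a}z'$ with $z\in K$ and $c(z')=d-1$.

For $d\ge4$ define the *commitment game* $G'=G'(\mathcal B,\mathcal C)$, with the same actions as $G$.

- Its states are the triples $(q,S,K)$ with $(q,S)\in X$ and $K\subseteq Z$, together with an absorbing state $\bot$.
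- The colour of $(q,S,K)$ is $\min(c(q),d-2)$. The state $\bot$ has colour 1 and a new observation for each player.
- From $(q,S,K)$ under actions $a,b$, the game moves to $\bot$ if $a$ is not safe at $S$ or does not respect $K$. Otherwise it draws $q'$ from $\delta(q,a,b)$ and moves to $(q',\mathrm{post}_1(S,a,o),\mathrm{post}_3(K,a,o))$, where $o=o_E(q')$.

The game $G'$ is odd-visible and has colours at most $d-2$, so induction provides $\mathcal W(G')$ and $T(G')$. We identify strategies in $G$ and $G'$, since behaviour after reaching $\bot$ is irrelevant.

Write $[S,K]=\{(q,S,K):q\in S\}$. Call $z=((q,S),C)\in Z$ **good** if $d\geq4$ and $[S,\{z\}]\in\mathcal W(G')$. For $d=2$, nothing is good and we read $T(G')$ as empty.

### 3.3 The algorithm

Safety, $X$, $Z$, $G'$ and goodness always refer to the current $\mathcal B$ and $\mathcal C$. They are recomputed after each deletion.

Start with $\mathcal B$ equal to the family of all nonempty subsets of $Q$, and $T=\emptyset$. Repeat the following steps.

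1. While some $S\in\mathcal B$ has no safe action, delete it.
2. Let $\mathcal C$ consist of all nonempty subsets of $X$ with no element of colour $d$. While some $C\in\mathcal C$ has no safe action, or contains an $x$ with $(x,C)$ good, delete one such $C$.
3. If $\mathcal C=\emptyset$, stop and return $\mathcal W(G)=\mathcal B$ and $T(G)=T$.
4. Otherwise choose $(q,S)\in C\in\mathcal C$. Add $\tau_C$ and all members of $T(G')$ to $T$. Delete $S$ from $\mathcal B$.

Every iteration that does not stop shrinks $\mathcal B$, so the algorithm terminates.

### 3.4 Proof of (W2)

We show that the algorithm maintains the following invariant.

> **(I)** If some strategy passes $T$ from a nonempty set $S$, then $S\in\mathcal B$.

It holds initially. By heredity, it implies:

> **(I′)** If $\sigma$ passes $T$ from $S$ and $(m,S')\in R(\sigma,S)$, then every $a\in\operatorname{supp}\alpha(m)$ is safe at $S'$.

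Hence step 1 preserves (I).

Consider step 4, with $\mathcal B$ and $\mathcal C$ as they are just before the deletion. No element of $Z$ is good. Suppose that some $\sigma$ passes the enlarged $T$ from the chosen set $S$. We derive a contradiction.

Play $\sigma$ against $\tau_C$ from $q$, and track Eve's belief starting from $S$. By (I′), Eve plays only safe actions. We therefore obtain a finite Markov chain on pairs $(z,m)\in Z\times M$. It has a transition from $(z,m)$ to $(z',m')$ exactly when
$$z\xrightarrow{a}z'\quad\text{and}\quad m'\in\operatorname{supp}\upsilon(m,a,o_E(z'))\qquad\text{for some }a\in\operatorname{supp}\alpha(m).\tag{1}$$

Let $D$ be a reachable BSCC. Its largest colour is even because $\tau_C\in T$. That colour is not $d$, by the definition of $\mathcal C$. So all colours in $D$ are at most $d-2$. For $d=2$ this is already a contradiction.

Let $d\ge4$. Choose $(z_0,m_0)\in D$, and let $S_0$ be Eve's belief in $z_0$.

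*Claim.* In $G'$, every pair in $R(\sigma[m_0],[S_0,\{z_0\}])$ has the form $(m,[S',K])$, where
$$(m,S')\in R(\sigma,S)\quad\text{and}\quad K\times\{m\}\subseteq D.$$

This holds for the initial pair. Assume it for $(m,[S',K])$, and let $a\in\operatorname{supp}\alpha(m)$. By (I′), $a$ is safe at $S'$. Suppose $z\in K$ and $z\xrightarrow{a}z'$. Since $D$ is closed, (1) gives $(z',m')\in D$ for every $m'\in\operatorname{supp}\upsilon(m,a,o_E(z'))$. In particular $c(z')\le d-2$, so $a$ respects $K$. Thus $a$ does not lead to $\bot$. After observation $o$ the next belief is $[\mathrm{post}_1(S',a,o),\mathrm{post}_3(K,a,o)]$, and both conditions hold again. This proves the claim.

It follows that plays of $G'$ from these pairs never reach $\bot$, so they project to plays of $G$ with the same law. Against any $\tau\in T(G')\subseteq T$, the projected play is won almost surely, because $\sigma$ passes $T$ from $S$. A winning play remains winning when its colours are capped at the even number $d-2$.

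So $\sigma[m_0]$ passes $T(G')$ from $[S_0,\{z_0\}]$. By (W2) for $G'$, the element $z_0$ is good. This is the required contradiction. ∎

### 3.5 Proof of (W1)

Fix the final family $\mathcal B$ and consider the last execution of step 2, which empties $\mathcal C$. Index by $i$ the deletions in this execution that were caused by a good element. For each $i$, record:

- the family $\mathcal C_i$ just before the deletion;
- the good element $z_i=((q_i,S_i),C_i)$;
- a strategy $\sigma_i$ that wins from $[S_i,\{z_i\}]$ in $G'_i=G'(\mathcal B,\mathcal C_i)$.

**Eve's strategy.** Starting from the given member of $\mathcal B$, Eve always tracks her belief $S$. In addition she is either *free*, or *committed* to some $i$.

A *draw* is a uniform choice between being free and starting any commitment $i$ with $S_i=S$. Starting commitment $i$ initializes the memory of $\sigma_i$. Eve makes a draw at the beginning of the play, and then proceeds as follows.

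- When free, she plays a uniformly random safe action, updates $S$, and makes a draw.
- When committed to $i$, she follows $\sigma_i$ and updates $S$. If a round ends in a state of colour $d-1$, she abandons the commitment and makes a draw.

Commitments exist only if $d\ge4$, and then Eve can observe colour $d-1$. This is where odd-visibility is used.

Fix a strategy $\tau$ of Adam. We use the following observation.

> **(∗)** Suppose commitment $i$ starts in a state $q\in S_i$, with Adam's memory $n$. Until the next draw, the play is the projection of a play of $\sigma_i$ against $\tau[n]$ in $G'_i$ from $(q,S_i,\{z_i\})$. Eve wins that play almost surely, so $\bot$ is unreachable in it. Hence every action she may play is safe and respects the current component $K$.

In particular, her belief always lies in $\mathcal B$ and contains the current state. Her strategy can be defined arbitrarily in situations that never arise.

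Let $D$ be a reachable BSCC. If $D$ contains colour $d$, its largest colour is even. Assume that it does not.

**Claim.** Eve is not free in any configuration of $D$.

Suppose she is. For each memory state $n$ of Adam, let $Y_n\subseteq X$ consist of the pairs $(q,S)$ such that $D$ contains the configuration with state $q$, Eve free with belief $S$, and Adam in memory $n$.

When free, Eve plays every safe action with positive probability, and may remain free. Since $D$ is closed, whenever $\tau$ can play $b$ in memory $n$ and then move to $n'$ on observation $o$, we have
$$\mathrm{post}_2(Y_n,b,o)\subseteq Y_{n'}.\tag{2}$$

Let $\mathcal Y$ be the family of all nonempty subsets of the sets $Y_n$. It is nonempty, and it is contained in the initial $\mathcal C$ of step 2. Consider the first time that step 2 deletes a member of $\mathcal Y$. Just before that deletion $\mathcal Y\subseteq\mathcal C$, so (2) gives:

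> **(†)** Every action that $\tau$ can play in memory $n$ is safe at every nonempty subset of $Y_n$.

The deletion was therefore caused by a good element $z_i=((q_i,S_i),C_i)$, with $C_i\subseteq Y_{n_0}$ for some $n_0$. Statement (†) holds with respect to $\mathcal C_i$.

The free configuration given by $q_i,S_i,n_0$ lies in $D$, so it has a predecessor in $D$. The transition from that predecessor involves a draw, which could instead start commitment $i$. Thus $D$ contains a configuration in which commitment $i$ has just started, with state $q_i$ and Adam's memory $n_0$.

Follow any path from this configuration, tracking $K$ as in (∗). We show that no further draw occurs, and that the current $q,S,K,n$ always satisfy
$$((q,S),C)\in K\quad\text{for some }C\subseteq Y_n.\tag{3}$$

Initially $z_i$ witnesses (3). Suppose (3) holds, and the next round has actions $a,b$ and leads to $q',S',K',n'$. By (∗), $a$ is safe at $S$. By (†), $b$ is safe at $C$. Hence
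$$((q,S),C)\xrightarrow{a}((q',S'),C'),\qquad\text{where }C'=\mathrm{post}_2(C,b,o_A(q')).$$
The target of this edge lies in $K'$, and $C'\subseteq Y_{n'}$ by (2). So (3) persists. Since $a$ respects $K$, we also have $c(q')\neq d-1$, so there is no draw.

We have found a configuration of $D$ from which no free configuration is reachable. This contradicts strong connectivity and proves the claim.

Any draw can make Eve free. So, by the claim, no transition within $D$ involves a draw. Hence $D$ does not contain colour $d-1$, and all its colours are at most $d-2$.

Take a finite path into $D$. Its last draw starts some commitment $i$. From there, with positive probability, the play follows the rest of the path, makes no further draw, and visits exactly the configurations of $D$ infinitely often. By (∗), almost all these plays are winning in $G'_i$. Capping at $d-2$ does not change the colours of $D$, so the largest colour of $D$ is even.

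This proves (W1), and with it Proposition 4. ∎

### 3.6 Running time

We have $|X|\le |Q|2^{|Q|}$ and $|Z|\le|X|2^{|X|}$, and $G'$ has at most $|X|2^{|Z|}+1$ states. A call therefore makes at most doubly exponentially many recursive calls, on games of at most triply exponential size. The recursion depth is at most $d/2$.

The running time is thus bounded by a tower of exponentials of height $O(d)$ in the input size. This is elementary for fixed $d$, and places the general problem in TOWER [12].

## 4. Lower bounds for randomized strategies

### 4.1 Block games

Let $\Gamma$ be a finite alphabet and $\#\notin\Gamma$ an end marker. In a *block game*, both players have action set $\Gamma\cup\{\#\}$. Play is divided into blocks, and after each round of a block a fair coin decides whether the block ends. A player's *move* in a block is the word they wrote before their first $\#$. If they wrote no $\#$, their move is the empty word $\varepsilon$.

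The moves $u$ of Eve and $v$ of Adam determine one of finitely many *outcomes*. We require that a deterministic finite automaton, reading the two action sequences in parallel, computes the outcome.

The states of the game are the states of this automaton, together with one state for each outcome. When a block ends, the game enters the corresponding outcome state. Unless that state is declared absorbing, a new block starts one round later. All automaton states give the same observation, which differs from the observations of outcome states. So the players see block boundaries and learn nothing else during a block.

For a nonempty regular language $L\subseteq\Gamma^*$, define the strategy $\mathrm{rand}(L)$ as follows. In each block it starts a uniform random walk in a trim deterministic automaton for $L\#$ and writes the letters traversed. After $\#$, it repeats $\#$ until the block ends. Its moves lie in $L\cup\{\varepsilon\}$.

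**Lemma 5.** Suppose one player uses $\mathrm{rand}(L)$ and the other uses any strategy. Let $D$ be a reachable BSCC. If the opponent makes a move $v\neq\varepsilon$ in some block within $D$, then for every $u\in L$ some block within $D$ has the moves $u$ and $v$.

*Proof.* Start from the configuration at the beginning of the given block. With positive probability the block lasts more than $\max(|u|,|v|)$ rounds. Given this, the players write $u\#$ and $v\#$ independently, each with positive probability, because their observations during the block are constant. The resulting path stays in $D$, since $D$ is closed. ∎

### 4.2 Proof of Theorem 2

Let $\mathcal M$ be a deterministic Turing machine. Encode its configurations as nonempty words in the usual way, so that a finite automaton reading $u$ and $v$ in parallel recognizes the one-step relation $u\vdash v$. Each configuration has at most one successor, and halting configurations have none. Let $w_0$ be the initial configuration on the empty input.

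Define a block game with three outcomes, using the first rule that applies.

1. If $u=v$ is a non-rejecting configuration, Adam is *caught*. This outcome is absorbing and has colour 2.
2. If $v=w_0$ or $u\vdash v$, the outcome has colour 3.
3. Otherwise the outcome has colour 2.

All automaton states have colour 2. The three outcome states give the same observation to both players.

**If $\mathcal M$ accepts, then (E) holds.** Let $L=\{w_0,\dots,w_t\}$ be its computation, and let Eve use $\mathrm{rand}(L)$. Suppose a reachable BSCC $D$ contains colour 3. Then in some block within $D$, Adam's move $v$ is $w_0$ or the successor of a word in $L$. Hence $v\in L$.

By Lemma 5 with $u=v$, Adam is caught in some block within $D$. This is impossible, because that outcome is absorbing and $D$ contains colour 3. So every reachable BSCC has only colour 2.

**If $\mathcal M$ rejects, then (A) holds.** Let $w_0,\dots,w_t$ be its computation. Adam starts by making the move $\varepsilon$ in each block. Before each such block, with probability $1/2$, he instead picks $j\in\{0,\dots,t\}$ uniformly and writes $w_j\#\#\cdots$ in every block from then on.

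Fix a strategy of Eve. Until Adam is caught, her observations depend only on the block lengths. Consider her behaviour when driven by the block lengths alone. Her memory at block starts is then a finite Markov chain, independent of Adam's choices. Choose a reachable BSCC $H$ of this chain. Let $U$ be the set of moves she can make in a block started from a memory state in $H$.

Let $j$ be the least index such that $w_j\notin U$ or $j=t$. With positive probability, Eve's memory enters $H$ while Adam is still playing $\varepsilon$, and he then picks this $j$. On that event he is never caught, since $w_j$ is either outside $U$ or rejecting.

If $j=0$, every sufficiently long block now has colour 3. If $j>0$, then $w_{j-1}\in U$. Eve's memory visits every state of $H$ infinitely often. So almost surely there are infinitely many blocks in which her move is $w_{j-1}$ and which are long enough for Adam to finish $w_j\#$. These blocks have colour 3. In both cases Adam wins with positive probability.

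Statements (E) and (A) are incompatible. An algorithm for either would therefore separate the machines that accept the empty input from those that reject it. These two sets are recursively inseparable. ∎

*Remark.* Theorem 2 also holds if memory updates must be deterministic functions of the player's own action and observation. The strategy $\mathrm{rand}(L)$ already has this form. Adam can make his choices letter by letter as he first writes them, remembering the prefix chosen so far.

### 4.3 TOWER-hardness in Theorem 1

Truth in WS1S, the weak monadic second-order theory of one successor, is TOWER-hard under elementary reductions [10, 12]. After adding dummy variables, a sentence has the form
$$\Phi=\exists X_k\,\forall X_{k-1}\cdots\forall X_1\,\exists X_0\ \psi,$$
where $k$ is even, $\psi$ is quantifier-free, and the variables range over finite subsets of $\mathbb N$. Put $\varphi_0=\psi$ and $\varphi_{j+1}=\neg\exists X_j\,\varphi_j$. Then $\Phi$ is equivalent to $\exists X_k\,\varphi_k$.

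A *claim of level $j$* is a nonempty word over $\{0,1\}^{k-j+1}$, read as the characteristic vectors of sets $X_j,\dots,X_k$. It is *true* if these sets satisfy $\varphi_j$. At level 0, only true words count as claims.

A claim of level $j$ *refutes* a claim of level $j+1$ if the two encode the same sets $X_{j+1},\dots,X_k$. Thus a claim is false exactly when some true claim refutes it. The true claims of each level form a regular language.

Define a block game with $d=k+2$. Eve owns the even levels and Adam the odd levels. A move that is not a claim of one of the mover's levels is treated as $\varepsilon$. The outcome has:

- colour $d-j$, if one move is a claim of level $j$ that refutes the other move;
- otherwise colour 2, if Eve's move is a claim of level $k$;
- otherwise colour 1.

Automaton states have colour 1, and both players see all colours. The outcome automaton only checks levels, compares sets and evaluates $\psi$. So the game can be built in elementary time.

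Let $P$ be Eve if $\Phi$ is true, and Adam otherwise. Let $L$ consist of $\varepsilon$ and all true claims of $P$'s levels. We show that $\mathrm{rand}(L)$ wins almost surely for $P$.

Suppose the largest colour $e$ of a reachable BSCC favours the opponent. Then $e\ge2$. For $P=$ Adam, this holds because $e$ is even. For $P=$ Eve, it holds because $L$ contains a claim of level $k$.

Write $e=d-j$. Level $j$ belongs to the opponent, who made a claim $v$ of that level in a block of colour $e$ within the BSCC. Either $v$ refuted a true claim, or $j=k$ and $\Phi$ is false. In both cases $v$ is false.

So $j\ge1$, and some $u\in L$ of level $j-1$ refutes $v$. By Lemma 5, the BSCC contains colour $e+1$, a contradiction.

Therefore (E) holds if and only if $\Phi$ is true. This completes the proof of Theorem 1. ∎

## 5. Pure strategies

Let $\Delta=\{0,1\}^2$. A word in $\Delta^n$ gives the binary coordinates of a cell in a $2^n\times2^n$ square. We use the standard encoding of computations by tableaux.

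**Lemma 6.** From a deterministic Turing machine $\mathcal M$ one can compute a finite set $\Lambda$ and a finite automaton that assigns a set $F(x,y)\subseteq\Lambda^2$ to each pair of equal-length words $x,y\in\Delta^*$, with the following property. The machine halts on the empty input if and only if, for some $n\ge0$, there is a map $\lambda:\Delta^n\to\Lambda$ with
$$(\lambda(x),\lambda(y))\notin F(x,y)\qquad\text{for all }x,y\in\Delta^n.\tag{4}$$

*Proof.* Assume that $\mathcal M$ never moves left of its initial cell, halts only on that cell, and then repeats its configuration. The label at position $s$ and time $t$ is a triple describing tape cells $s-1,s,s+1$, including the head state if present.

The sets $F(x,y)$ forbid violations of the following conditions. Conditions on a single cell use $x=y$.

- Horizontally adjacent triples agree on their overlap.
- The middle entry of a triple is the one dictated by the triple below it.
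- The bottom row describes the initial configuration.
- Entries outside the left and right borders are blank, and the head is never in the rightmost column.
- The top-left cell carries a halting state.

A finite automaton recognizes adjacency and borders from binary coordinates. By induction on rows, any labelling satisfying these conditions is the true computation, so $\mathcal M$ halts. Conversely, a halting computation gives such a labelling for all large $n$. ∎

### Proof of Theorem 3

The game is played in *phases*. Each phase begins with a fair coin choosing a side $s\in\{1,2\}$, hidden from both players.

In each subsequent round, Eve plays some $e\in\Lambda\cup\{\mathsf{wait}\}$. At the same time, Adam either *feeds* a pair $(\xi_1,\xi_2)\in\Delta^2$ or *accuses* with a pair $(e_1,e_2)\in(\Lambda\cup\{\mathsf{wait}\})^2$.

Let $x,y$ be the two words fed so far in the phase. The game runs the automaton of Lemma 6 on them. An accusation is *valid* if exactly one of its components is $\mathsf{wait}$, or if it belongs to $F(x,y)$. A round is resolved as follows.

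- If Adam feeds and Eve waits, the phase continues and Eve observes $\xi_s$.
- If Adam makes a valid accusation and $e=e_s$, the phase ends. Both players are told this and are told $s$. A new phase begins.
- In every other case, the game enters the absorbing target, which both players see.

The players observe nothing else.

**Suppose $\mathcal M$ halts.** Take $n$ and $\lambda$ satisfying (4). In each phase, Eve waits for $n$ rounds and then plays $\lambda$ of the word she has observed. This strategy is pure and has finite memory.

Adam learns nothing while a phase continues. So, conditional on the past, we may sample his action sequence for the phase in advance, independently of $s$. There are three cases.

- He does not accuse in the first $n+1$ rounds. Then the target is reached.
- He first accuses in one of the first $n$ rounds. Eve's actions on the two sides are then $(\mathsf{wait},\mathsf{wait})$.
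- He first accuses in round $n+1$. Her actions on the two sides are then $(\lambda(x),\lambda(y))$.

In the last two cases, Eve's pair of actions is not a valid accusation. Adam's accusation is therefore either invalid or wrong on at least one side. So each phase has bounded length and reaches the target with conditional probability at least $1/2$. Eve wins almost surely.

**Suppose $\mathcal M$ does not halt.** Fix a pure strategy $\sigma$ of Eve. At the start of a phase, Adam knows what he fed earlier and all earlier sides. He therefore knows Eve's whole history. Her behaviour in the phase is a function $g:\Delta^*\to\Lambda\cup\{\mathsf{wait}\}$ of the word she observes, and Adam knows $g$.

If $g$ always waits, Adam feeds forever. Otherwise, let $n$ be the least length of a word on which $g$ does not wait. There are $x,y\in\Delta^n$ for which $(g(x),g(y))$ is a valid accusation:

- if $g$ waits on some word of length $n$, pair that word with one on which it does not wait;
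- otherwise $g$ restricts to a map $\Delta^n\to\Lambda$, which must violate (4).

Adam feeds $x$ and $y$, during which Eve waits on both sides, and then accuses with $(g(x),g(y))$. Whichever side was chosen, the phase ends without reaching the target. Repeating this in every phase, he avoids the target surely.

If $\sigma$ has finite memory, then $g$ depends only on Eve's memory state at the start of the phase. Adam can track that state and store one finite plan for each of its values. His strategy is then pure and has finite memory. ∎
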